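\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ph}{\underline{\phi}}
\newcommand{\bv}{\mathbf{v}}

\title[A short proof of the dynamical Yang-Baxter equation]{A short proof of the dynamical quantum Yang-Baxter equation for the elliptic $\mathfrak{gl}(2|1)$ $R$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galleas and Stokman used connection matrices of quantum Knizhnik-Zamolodchikov equations to show that an elliptic $R$-matrix attached to $\mathfrak{gl}(2|1)$ is a unitary solution of the dynamical quantum Yang-Baxter equation. We give a short algebraic proof of their theorem. Fay's three-term identity yields a formula for the product of two $R$-matrices, and multiplying this formula by a third $R$-matrix, once from each side, gives the Yang-Baxter equation. The argument is the same for every $\mathfrak{gl}(m|n)$.
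\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Elliptic dynamical $R$-matrices}
The dynamical quantum Yang-Baxter equation is the operator form of the star-triangle relation for face models. Its basic elliptic solution is Felder's $\mathfrak{gl}(N)$ $R$-matrix \cite{F1,F2}, which corresponds to the type $A$ face model of Jimbo, Miwa and Okado \cite{JMO}. Elliptic face models for $\mathfrak{sl}(m|n)$ go back to Okado \cite{O} and to Deguchi and Fujii \cite{DF}. The main theorem of Galleas and Stokman \cite[Thm. 2.3]{GS} states that an explicit elliptic $9\times 9$ matrix attached to $\mathfrak{gl}(2|1)$ is a unitary solution of the equation.

\subsection{Known proofs}
The proof in \cite{GS} decomposes a spin representation of the affine Hecke algebra into principal series modules. It then solves the connection problem of the quantum affine KZ equations for each summand, building on \cite{S}, and matches the result with the $R$-matrix case by case. As noted in \cite{GS}, the theorem can also be checked directly. This means comparing the matrix coefficients of two triple products, for each pattern of coinciding indices and parities.

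For elliptic face weights such checks are usually shortened by comparing the zeros or poles and the quasi-periodicity of the two sides, cf. \cite{JMO,F1}. For the closely related elliptic Demazure-Lusztig operators of Rim\'anyi and Weber \cite{RW}, the braid relation involves a four-term theta function identity, see \cite[\S 4]{MW}. There is also a geometric approach: Ishtiaque, Moosavian and Zhou \cite{IMZ} obtain dynamical $R$-matrices for $\mathfrak{sl}(n|1)$ from elliptic stable envelopes.

\subsection{The goal of the paper}
We prove \cite[Thm. 2.3]{GS} from two classical three-term identities. After a scalar renormalisation, the two $R$-matrices $r_1(x)$ and $r_2(x)$ occurring in the Yang-Baxter equation satisfy the quadratic relation
\begin{equation}\label{Qintro}
r_1(x)r_2(z)=S_1S_2+r_2(z-x)F_{13}(x)+F_{13}(z)r_1(x-z),
\end{equation}
where $S_1,S_2$ are the off-diagonal parts of $r_1,r_2$ and $F_{13}$ is diagonal. This relation is Fay's identity together with two commutation rules. Combined with unitarity, it turns both sides of the Yang-Baxter equation into the same sum of three terms.

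So the triple products are never expanded into matrix coefficients or examined for poles. No four-term identity and no representation theory is needed, and even and odd indices are treated together. We write the proof for $\mathfrak{gl}(m|n)$ because this costs nothing. What we contribute is the proof, not the $R$-matrix. We do not reprove its interpretation as a connection matrix, which is a separate result of \cite{GS}.

\subsection{Relation to the associative Yang-Baxter equation}
The idea of multiplying a quadratic relation by a third $R$-matrix and using unitarity is borrowed. It is how the quantum Yang-Baxter equation is deduced from the associative one, see Polishchuk \cite{P} and Levin, Olshanetsky and Zotov \cite[\S 3.4]{LOZ}. Sechin and Zotov \cite{SZ} applied it to a semi-dynamical $R$-matrix, and reported that they had found no quadratic equation of associative type for Felder's $R$-matrix.

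Relation \eqref{Qintro} is a substitute for such an equation. Its closest relative is the associative Yang-Baxter equation for the operator of Shibukawa and Ueno \cite{SU}, see \cite[\S 4]{MMZ}. The difference is that \eqref{Qintro} involves no $R$-matrix on the first and third tensor legs. Only a diagonal operator appears there, at the price of the extra term $S_1S_2$. We have not seen this relation in the literature. The splitting of $r_1$ and $r_2$ on which it rests is modelled on Young's seminormal form, see for instance \cite{OV}.

\vspace{1em}
\paragraph{{\bf Outline.}} Section \ref{Sec2} contains the statement of the theorem. In Section \ref{Sec3} we express the $R$-matrix through the Kronecker function and prove unitarity. In Section \ref{Sec4} we prove \eqref{Qintro} and the Yang-Baxter equation. The two classical identities are proved in the appendix, so that no result from the literature is assumed.

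%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The elliptic $R$-matrix}\label{Sec2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Weights and dynamical shifts}
Let $V$ be the vector representation of $\mathfrak{gl}(m|n)$, with basis $v_1,\ldots,v_N$, where $N=m+n$. Put $\epsilon_i=1$ for $i\leq m$ and $\epsilon_i=-1$ for $i>m$. The vector $v_i$ has weight $\epsilon_ie_i$, where $e_1,\ldots,e_N$ is the standard basis of $\C^N$.

Let $\kappa\in\C$, and let $G(\ph)$ be an operator on $V\otimes V$ depending on $\ph=(\phi_1,\ldots,\phi_N)\in\C^N$. The shifted operators on $V^{\otimes 3}$ are defined by
\begin{align*}
G_{12}(\ph+\kappa h_3)&:=G(\ph+\kappa\epsilon_ke_k)\otimes\textup{Id}&&\text{on }\ V\otimes V\otimes v_k,\\
G_{23}(\ph-\kappa h_1)&:=\textup{Id}\otimes G(\ph-\kappa\epsilon_ie_i)&&\text{on }\ v_i\otimes V\otimes V.
\end{align*}

\subsection{The dynamical $R$-matrix}
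Let $0<p<1$ and $\theta(z):=\prod_{k\geq 0}(1-p^kz)(1-p^{k+1}/z)$. Following \cite{GS}, set
\begin{gather*}
A^a(x):=\frac{\theta(p^{2\kappa})\theta(p^{a-x})}{\theta(p^a)\theta(p^{2\kappa-x})}\,p^{(2\kappa-a)x},\qquad
B^a(x):=\frac{\theta(p^{2\kappa-a})\theta(p^{-x})}{\theta(p^{2\kappa-x})\theta(p^{-a})}\,p^{2\kappa(x-a)},\\
c(x):=p^{2\kappa x}\,\frac{\theta(p^{2\kappa+x})}{\theta(p^x)}.
\end{gather*}

\begin{defi}\label{defR}
The operator $\cR(x;\ph)$ on $V\otimes V$ is given by
\begin{align*}
\cR(x;\ph)\,v_i\otimes v_i&=\epsilon_i\frac{c(x)}{c(\epsilon_ix)}\,v_i\otimes v_i,\\
\cR(x;\ph)\,v_i\otimes v_j&=A^{\phi_i-\phi_j}(x)\,v_i\otimes v_j+\epsilon_i\epsilon_jB^{\phi_i-\phi_j}(x)\,v_j\otimes v_i\qquad (i\neq j).
\end{align*}
\end{defi}

\begin{thm}\label{main}
For every $\kappa\in\C$ we have
\begin{equation}\label{YB}
\begin{split}
\cR_{12}(x;\ph+\kappa h_3)&\cR_{23}(x+y;\ph-\kappa h_1)\cR_{12}(y;\ph+\kappa h_3)\\
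&=\cR_{23}(y;\ph-\kappa h_1)\cR_{12}(x+y;\ph+\kappa h_3)\cR_{23}(x;\ph-\kappa h_1)
\end{split}
\end{equation}
and
\begin{equation}\label{unit}
\cR(x;\ph)\cR(-x;\ph)=\textup{Id}_{V^{\otimes 2}},
\end{equation}
as meromorphic functions of $x$, $y$ and $\ph$.
\end{thm}

For $(m,n)=(2,1)$ these are \cite[Def. 2.2]{GS} and \cite[Thm. 2.3]{GS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Kronecker function and unitarity}\label{Sec3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The Kronecker function}
Put
\[
[x]:=p^{x(x-1)/2}\theta(p^x),\qquad f(x,a):=\frac{[a-x]}{[a][x]}.
\]
Since $\theta(1/z)=-z^{-1}\theta(z)$, the function $[x]$ is odd. Hence
\begin{equation}\label{odd}
f(-x,-a)=-f(x,a).
\end{equation}
We need two classical forms of the three-term relation for theta functions, both proved in the appendix:
\begin{gather}
f(x,a)f(z,b)=f(z-x,b)f(x,a+b)+f(z,a+b)f(x-z,a),\label{Fay}\\
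f(x,a)f(-x,a)+f(a,b)f(-a,b)=f(x,b)f(-x,b).\label{wp}
\end{gather}
The first is known as Fay's identity.

\subsection{The renormalised $R$-matrix}
Substituting $\theta(p^w)=p^{-w(w-1)/2}[w]$ gives
\begin{equation}\label{brackets}
A^a(x)=\frac{[2\kappa][a-x]}{[a][2\kappa-x]},\qquad
B^a(x)=\frac{[2\kappa-a][x]}{[a][2\kappa-x]},\qquad
-\frac{c(x)}{c(-x)}=\frac{[2\kappa+x]}{[2\kappa-x]}.
\end{equation}
Indeed, the powers of $p$ in $A^a(x)$ and $B^a(x)$ cancel because
\begin{align*}
(2\kappa)^2+(a-x)^2-a^2-(2\kappa-x)^2&=2(2\kappa-a)x,\\
(2\kappa-a)^2+x^2-(2\kappa-x)^2-a^2&=4\kappa(x-a),
\end{align*}
while $c(x)=p^{\kappa(1-2\kappa)}[2\kappa+x]/[x]$.

By \eqref{brackets}, no denominator in \eqref{YB} or \eqref{unit} vanishes identically when $\kappa$ is fixed. It is therefore enough to prove these identities with $\kappa$ as an additional variable, and we do so from now on.

Set $r(x;\ph):=f(x,2\kappa)\cR(x;\ph)$. Then \eqref{brackets} says that
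\begin{equation}\label{r}
\begin{split}
r(x;\ph)\,v_i\otimes v_i&=f(x,2\epsilon_i\kappa)\,v_i\otimes v_i,\\
r(x;\ph)\,v_i\otimes v_j&=f(x,\phi_i-\phi_j)\,v_i\otimes v_j+\epsilon_i\epsilon_jf(\phi_i-\phi_j,2\kappa)\,v_j\otimes v_i\qquad(i\neq j).
\end{split}
\end{equation}

\subsection{Unitarity}
Write $u(x):=f(x,2\kappa)f(-x,2\kappa)$. The next lemma is equivalent to \eqref{unit}.

\begin{lem}\label{lemunit}
$r(x;\ph)r(-x;\ph)=u(x)\,\textup{Id}_{V^{\otimes 2}}$.
\end{lem}
\begin{proof}
On $v_i\otimes v_i$ this follows from \eqref{odd}. For $i\neq j$ and $a=\phi_i-\phi_j$, the left hand side sends $v_i\otimes v_j$ to
\begin{multline*}
\bigl(f(x,a)f(-x,a)+f(a,2\kappa)f(-a,2\kappa)\bigr)\,v_i\otimes v_j\\
+\epsilon_i\epsilon_jf(a,2\kappa)\bigl(f(-x,a)+f(x,-a)\bigr)\,v_j\otimes v_i.
\end{multline*}
The first coefficient is $u(x)$ by \eqref{wp}, and the second is zero by \eqref{odd}.
\end{proof}

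%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The dynamical quantum Yang-Baxter equation}\label{Sec4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Abbreviate $r_1(x):=r_{12}(x;\ph+\kappa h_3)$ and $r_2(x):=r_{23}(x;\ph-\kappa h_1)$. Both sides of \eqref{YB} acquire the same scalar factor when $\cR$ is replaced by $r$, so we have to prove
\begin{equation}\label{YBr}
r_1(x)r_2(x+y)r_1(y)=r_2(y)r_1(x+y)r_2(x).
\end{equation}

\subsection{Contents}
The dynamical shifts and the signs $\epsilon_i$ on the diagonal of \eqref{r} can be recorded by three numbers. Define the \emph{contents} of $\bv_{ijk}:=v_i\otimes v_j\otimes v_k$ by
\begin{equation}\label{contents}
\begin{split}
\ell_1&:=\phi_i+\epsilon_i\kappa(\delta_{ij}+\delta_{ik}),\\
\ell_2&:=\phi_j+\epsilon_j\kappa(\delta_{jk}-\delta_{ij}),\\
\ell_3&:=\phi_k-\epsilon_k\kappa(\delta_{ik}+\delta_{jk}).
\end{split}
\end{equation}
For $s<t$ the difference $\ell_s-\ell_t$ is a nonzero linear form in $(\ph,\kappa)$. So we can define operators on $V^{\otimes 3}$ by
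\begin{align*}
F_{st}(x)\bv_{ijk}&:=f(x,\ell_s-\ell_t)\,\bv_{ijk}\qquad(1\leq s<t\leq 3),\\
S_1\bv_{ijk}&:=(1-\delta_{ij})\,\epsilon_i\epsilon_jf(\ell_1-\ell_2,2\kappa)\,\bv_{jik},\\
S_2\bv_{ijk}&:=(1-\delta_{jk})\,\epsilon_j\epsilon_kf(\ell_2-\ell_3,2\kappa)\,\bv_{ikj},
\end{align*}
where $\ell_1,\ell_2,\ell_3$ are always the contents of $\bv_{ijk}$.

\begin{lem}\label{split}
The following relations hold.
\begin{enumerate}
\item[{\bf (a)}] $r_1(x)=F_{12}(x)+S_1$ and $r_2(x)=F_{23}(x)+S_2$.
\item[{\bf (b)}] $S_1F_{23}(x)=F_{13}(x)S_1$ and $S_1F_{13}(x)=F_{23}(x)S_1$. Likewise
$S_2F_{13}(x)=F_{12}(x)S_2$ and $S_2F_{12}(x)=F_{13}(x)S_2$.
\item[{\bf (c)}] $S_1S_2\,r_1(x)=r_2(x)\,S_1S_2$.
\end{enumerate}
\end{lem}
\begin{proof}
{\bf (a)} If $i\neq j$ then $\ell_1$ and $\ell_2$ are the $i$th and $j$th coordinates of $\ph+\kappa\epsilon_ke_k$, and if $i=j$ then $\ell_1-\ell_2=2\epsilon_i\kappa$. If $j\neq k$ then $\ell_2$ and $\ell_3$ are the $j$th and $k$th coordinates of $\ph-\kappa\epsilon_ie_i$, and if $j=k$ then $\ell_2-\ell_3=2\epsilon_j\kappa$. Now compare with \eqref{r}.

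{\bf (b)} If $i=j$ then $S_1\bv_{ijk}=0$. Otherwise $S_1\bv_{ijk}$ is a multiple of $\bv_{jik}$, whose contents are $(\ell_2,\ell_1,\ell_3)$ by \eqref{contents}. In the same way $S_2\bv_{ijk}$ is either zero or a multiple of a basis vector with contents $(\ell_1,\ell_3,\ell_2)$.

{\bf (c)} By {\bf (b)} we have $S_1S_2F_{12}(x)=F_{23}(x)S_1S_2$, so it remains to see that $S_1S_2S_1=S_2S_1S_2$. Each of these products exchanges every pair of the three indices once, hence kills $\bv_{ijk}$ unless $i,j,k$ are distinct. If they are distinct then the contents are $(\phi_i,\phi_j,\phi_k)$, and both products send $\bv_{ijk}$ to $g_{ij}g_{ik}g_{jk}\bv_{kji}$, where $g_{ij}:=\epsilon_i\epsilon_jf(\phi_i-\phi_j,2\kappa)$.
\end{proof}

\begin{rema}
Up to order and to multiples of $\pi\sqrt{-1}/\log p$, the contents are the entries of the parameters $\gamma^{(\mathbf{r})}$ of the principal series modules in \cite[\S 5]{GS}, for three tensor legs. We do not use this.
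\end{rema}

\subsection{The quadratic relation}

\begin{prop}\label{quad}
$r_1(x)r_2(z)=S_1S_2+r_2(z-x)F_{13}(x)+F_{13}(z)r_1(x-z)$.
\end{prop}
\begin{proof}
By Lemma \ref{split}{\bf (a)} and {\bf (b)},
\[
r_1(x)r_2(z)=S_1S_2+S_2F_{13}(x)+F_{13}(z)S_1+F_{12}(x)F_{23}(z).
\]
Fay's identity \eqref{Fay} with $a=\ell_1-\ell_2$ and $b=\ell_2-\ell_3$ reads
\[
F_{12}(x)F_{23}(z)=F_{23}(z-x)F_{13}(x)+F_{13}(z)F_{12}(x-z).
\]
Insert this and use Lemma \ref{split}{\bf (a)} again.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Unitarity is Lemma \ref{lemunit}. Applied at the shifted dynamical parameters, that lemma also gives $r_1(-y)r_1(y)=r_2(y)r_2(-y)=u(y)\,\textup{Id}$. By Proposition \ref{quad},
\begin{align*}
r_1(x)r_2(x+y)&=S_1S_2+r_2(y)F_{13}(x)+F_{13}(x+y)r_1(-y),\\
r_1(x+y)r_2(x)&=S_1S_2+F_{13}(x)r_1(y)+r_2(-y)F_{13}(x+y).
\end{align*}
Multiply the first line by $r_1(y)$ from the right and the second by $r_2(y)$ from the left:
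\begin{align*}
r_1(x)r_2(x+y)r_1(y)&=S_1S_2\,r_1(y)+r_2(y)F_{13}(x)r_1(y)+u(y)F_{13}(x+y),\\
r_2(y)r_1(x+y)r_2(x)&=r_2(y)\,S_1S_2+r_2(y)F_{13}(x)r_1(y)+u(y)F_{13}(x+y).
\end{align*}
The right hand sides agree by Lemma \ref{split}{\bf (c)}. This proves \eqref{YBr}, and with it the theorem. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix}\label{App}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We recall the standard proofs of \eqref{Fay} and \eqref{wp}. Put $\omega:=2\pi\sqrt{-1}/\log p$, $\Lambda:=\Z+\Z\omega$ and $\mathbf{e}(x):=\exp(2\pi\sqrt{-1}x)$. The function $[x]$ is entire, and its zeros are simple and form the lattice $\Lambda$. From $\theta(pz)=-z^{-1}\theta(z)$ and $p^\omega=1$ we get $[x+1]=-[x]$ and $[x+\omega]=-\mathbf{e}(x+\omega/2)[x]$. So for $a\notin\Lambda$,
\[
f(x+1,a)=f(x,a),\qquad f(x+\omega,a)=\mathbf{e}(-a)f(x,a).
\]
The poles of $x\mapsto f(x,a)$ are simple and lie in $\Lambda$, and the residue $\rho$ at $x=0$ does not depend on $a$.

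\begin{proof}[Proof of \eqref{Fay}]
Fix $z,a,b$ with $z,a,b,a+b\notin\Lambda$, and let $g(x)$ be the left hand side minus the right hand side. Then $g(x+1)=g(x)$ and $g(x+\omega)=\mathbf{e}(-a)g(x)$. Modulo $\Lambda$, the only possible poles are simple ones at $x=0$ and $x=z$. The residues there are $\rho f(z,b)-\rho f(z,b)=0$ and $\rho f(z,a+b)-\rho f(z,a+b)=0$. Hence $g$ is entire and has a Fourier expansion $\sum_{k\in\Z}g_k\mathbf{e}(kx)$, in which $\bigl(\mathbf{e}(k\omega)-\mathbf{e}(-a)\bigr)g_k=0$. As $a\notin\Lambda$, all $g_k$ vanish.
\end{proof}

\begin{proof}[Proof of \eqref{wp}]
Fix $a,b\notin\Lambda$. The function $x\mapsto f(x,a)f(-x,a)$ is even and $\Lambda$-periodic, has no poles outside $\Lambda$, and equals $-\rho^2x^{-2}+O(1)$ near $x=0$. Therefore $f(x,b)f(-x,b)-f(x,a)f(-x,a)$ is an entire elliptic function of $x$, hence constant. Since $f(a,a)=0$, its value at $x=a$ is $f(a,b)f(-a,b)$.
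\end{proof}

\end{document}
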